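\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\mot}{\mathrm{mot}}
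\newcommand{\pt}{\mathrm{pt}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Additive higher Chow groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the additive higher Chow groups of a smooth projective variety, in all weights above its dimension, with relative motivic cohomology as pro-systems, and with Hodge cohomology for each modulus in characteristic zero. In lower weights we express them through an effective motive. It follows that they detect Griffiths groups, and that the spectral sequence to relative $K$-theory expected by Krishna--Levine does not exist in general.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Additive higher Chow groups were introduced by Bloch--Esnault, R\"ulling and Park \cite{BE,Ru,Pa} to describe the $K$-theory of truncated polynomial algebras by cycles. They are the basic example of the higher Chow groups with modulus of Binda--Saito \cite{BS}. For a smooth variety $Y$ over a field $k$, let $x$ be the coordinate of $\bA^1$ and put $D=Y\times\{0\}$. The groups in question are
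\[
\CH^i(Y|m,n):=\CH^i(Y\times\bA^1|mD,n),
\]
also written $\mathrm{TCH}^i(Y,n+1;m-1)$. Krishna--Levine \cite[Introduction]{KL} expected that, for projective $Y$, they form the $E_2$-term of a spectral sequence converging to $K_*(Y\times\bA^1,mD)$. The Chern classes of Iwasa--Kai \cite{IK} link these $K$-groups to cycles with modulus, but only after the cycle complex has been sheafified. Our aim is to compute the unsheafified groups of projective varieties. In weights above the dimension, the expected comparison holds.

\begin{theorem}[Theorem \ref{thm:pro}, Theorem \ref{thm:hodge}]\label{introA}
Let $k$ be an infinite perfect field, $Z$ a smooth projective $k$-variety of dimension $d$, and $i>d$.
\begin{enumerate}[\upshape(i)]
\item For every $n$, there is a natural isomorphism of pro abelian groups
\[
\{\CH^i(Z|m,n)\}_m\simeq\{H^{2i-n}_{\mot}(Z\times\bA^1,mD;\bZ(i))\}_m,
\]
where the right side is the relative motivic cohomology of Elmanto--Morrow \cite{EM}.
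\item If $k$ has characteristic zero, then for every $m\ge1$ and every $n$,
\[
\CH^i(Z|m,n)\simeq\bigoplus_{w=1}^{m-1}x^w\cdot H^{i-1-n}(Z,\Omega^{i-1}_{Z/\bQ}).
\]
\end{enumerate}
\end{theorem}

In characteristic zero, the right side of (i) is the $i$-th Adams eigenspace of $K_n(Z\times\bA^1,mD)$.

Earlier computations of this kind concern the Milnor range $n=i-1$ over fields and semi-local rings \cite{BE,Ru,KP2}, or zero-cycles in degree $n=0$, where (ii) is an instance of Bloch's formula with modulus (see \cite{BKS}). For projective varieties, Krishna--Levine constructed the action of correspondences and proved projective bundle and blow-up formulas \cite{KL}. Ren \cite{Re} constructed, in positive characteristic, a map from additive zero-cycles to the residual complex. Descent is not a formal property of cycles with modulus: Gupta--Krishna \cite{GK} found pairs for which it fails.

In arbitrary weight, the groups are values of a single functor on Voevodsky's category of effective motives.

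\begin{theorem}[Theorem \ref{thm:all}]\label{introB}
Let $k$ be an infinite perfect field. There are exact functors $\sT_m\colon\DM(k)\to D(\bZ)$, commuting with direct sums, such that
\[
\CH^{j+1}(Y|m,n)\simeq H_n\sT_m\bigl(\uHom(M(Y),\bZ(j)[2j])\bigr)
\]
for all smooth projective $Y$ and all $j\ge0$. In characteristic zero, their values on the generators $M(Z)$, with $Z$ smooth projective of dimension $d$, are
\[
H_n\sT_m(M(Z))\simeq H^{d-n}(Z,\Omega^d_{Z/\bQ})^{\oplus(m-1)}.
\]
\end{theorem}

The internal Hom here is formed in effective motives, and for $j<\dim Y$ it can differ from the twisted dual of $M(Y)$. This difference is visible already in degree zero. Write $A^j(Y)$ for the group of codimension $j$ cycles modulo algebraic equivalence.

\begin{theorem}[Theorem \ref{thm:alg}, Corollary \ref{cor:fail}]\label{introC}
Let $Y$ be a smooth projective variety over $k=\overline{\bQ}$. Then
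\[
\CH^{j+1}(Y|m,0)\simeq A^j(Y)\otimes_\bZ k^{\oplus(m-1)}.
\]
For $m\ge2$ these groups can be infinite-dimensional over $k$. For suitable surfaces $Y$, no spectral sequence compatible with the automorphisms $x\mapsto ax$ leads from $\CH^*(Y|m,*)$ to $K_*(Y\times\bA^1,mD)$, even as pro-systems.
\end{theorem}

The modulus condition is sometimes stated with a supremum in place of a sum. This changes neither the groups with $n=0$ nor the pro-systems, so Theorems \ref{introA}(i) and \ref{introC} hold for both conventions. We do not treat finite base fields or, in Theorem \ref{introA}, a fixed modulus in positive characteristic. For $j<\dim Y$ and $n>0$, Theorem \ref{introB} gives a spectral sequence but not a closed formula.

The proof has three steps. We identify the cycle complex with motivic cohomology with supports (\S\ref{sec:psi}), compute this locally on $Y$ (\S\ref{sec:reg}), and pass from local to global (\S\ref{sec:descent}). The last step is the main one. For $\bP^1$ it rests on Hensel's lemma and on an approximation result for motives divisible by $\bZ(1)$, which is where the bound on the weight enters. The general case follows by the usual duality argument with the diagonal.

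Several ideas are borrowed. The action of Witt vectors comes from \cite{Ru,KP1}, translations respecting a modulus from Kai \cite{Kai}, and simplices of growing radius from Kerz--Strunk--Tamme's collaborators Kerz--Saito--Tamme \cite{KST}. Left Kan extension from smooth algebras is used as in \cite{EM}, following Bhatt--Lurie. That internal Hom objects in $\DM(k)$ see Griffiths groups was observed by Ayoub \cite[Appendix]{Hu}.

\section{Cohomology with supports and modulus}\label{sec:psi}

In this section we replace the cycle complex by a functorial complex with arbitrary motivic coefficients, and prove that it satisfies descent on affine schemes.

\subsection{Conventions}

The field $k$ is infinite and perfect. Smooth schemes are separated, equidimensional and of finite type over $k$. Complexes are graded homologically unless an upper index is used. A cubical or simplicial complex is identified with its nondegenerate total complex. We take $\square^n=\bA^n$ with faces $t_j=0,1$.

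We represent $\cE\in\DM(k)$ by a complex of presheaves with transfers whose sections compute Nisnevich hypercohomology, and extend it to ind-smooth algebras by colimits. For $W\subset V$ closed, $\cE_W(V)$ is the mapping fiber of $\cE(V)\to\cE(V\setminus W)$. For a family $\cS$ of supports, $\cE_\cS(V)$ is the colimit over $W\in\cS$. Put
\[
E_i=\bZ(i)[2i],\qquad \cE^Z=\cE(-\times Z)=\uHom(M(Z),\cE).
\]
We use the following standard facts \cite{Vo2,Vo3,Vo4}.
\begin{enumerate}[\upshape(M1)]
\item $H_n(E_i)_W(V)=\CH_{\dim V-i}(W,n)$. Thus $(E_i)_W(V)$ vanishes in negative degrees. If $W$ has codimension $\ge i$, it is the group of codimension $i$ cycles supported on $W$, placed in degree zero.
\item If $Z$ is smooth projective of dimension $d\le i$, then $E_i^Z\simeq M(Z)\otimes E_{i-d}$.
\end{enumerate}
We call $\cE$ \emph{compact $1$-effective} if it lies in the thick subcategory generated by the motives $M(S)(1)$ with $S$ smooth. By (M2), $E_i^Z$ is so for $i>\dim Z$.

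\subsection{The complexes $\Psi_m$}

Let $Y$ be smooth. A \emph{test point} of $Y\times\bA^N$ is a point with values in a non-archimedean real-valued field, the absolute value being trivial on $k$, whose component in $Y$ extends to the valuation ring.

\begin{definition}
A test point $(y,x,t)$ of $Y\times\bA^1\times\square^n$ is \emph{forbidden} if
\[
\rho_m:=|x|^m\prod_j\max(1,|t_j|)<1.
\]
Let $\cW^n_m(Y)$ be the family of closed subsets without forbidden points, and set
\[
\Psi_m(\cE)(Y)=\cE_{\cW_m^\bullet(Y)}(Y\times\bA^1\times\square^\bullet).
\]
\end{definition}

\begin{lemma}\label{lem:val}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item An integral closed subscheme satisfies the modulus condition of \cite{BS} for $mD$ if and only if it belongs to $\cW^n_m(Y)$.
\item Let $Y=\Spec R$, and let $I_n$ be the $R$-span of the monomials $x^at^\lambda$ with $a\ge1$ and $a\ge m\lambda_j$ for all $j$. A closed subset belongs to $\cW^n_m(Y)$ if and only if some element of $1+I_n$ vanishes on it.
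\end{enumerate}
\end{lemma}

\begin{proof}
At a test point with $|x|\le1$, a local equation of $\{t_j=\infty\}$ has absolute value $\max(1,|t_j|)^{-1}$. Such a point of a subvariety lifts, after a field extension, to the normalization of its closure. An inequality of Cartier divisors on a normal scheme can be tested at discrete valuations, and then holds at all valuations. This gives (i).

For (ii), the ring $R+I_n$ is generated over $R$ by $x$ and the $x^m\prod_{j\in J}t_j$. So a test point is forbidden exactly when it is centered on $V(I_n)\subset\Spec(R+I_n)$. Hence there is no forbidden point if and only if the closure in $\Spec(R+I_n)$ misses $V(I_n)$.
\end{proof}

A morphism or a finite correspondence acts on complexes of this kind whenever all its branches send forbidden points to forbidden points. In particular, $\Psi_m(\cE)$ is a complex of presheaves with transfers. Suppose the correspondence depends on $u\in\bA^1$ and its branches multiply $\rho_m$ by at most $\max(1,|u|)$. Treating $u$ as an additional cube coordinate then gives a chain homotopy between the actions at $u=0$ and $u=1$. We use this remark repeatedly.

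If $Z$ is smooth projective, members of $\cW^n_m(Y\times Z)$ project to members of $\cW^n_m(Y)$, by the valuative criterion. Therefore
\begin{equation}\label{eq:proper}
\Psi_m(\cE^Z)(Y)=\Psi_m(\cE)(Y\times Z).
\end{equation}

By (M1), cycles have classes with supports. The following is proved in Appendix \ref{app:moving}.

\begin{theorem}\label{thm:cycle}
For smooth $Y$ and $i\ge1$, the cycle class map
\[
z^i(Y\times\bA^1|mD,\bullet)\to\Psi_m(E_i)(Y)
\]
is an isomorphism in the derived category.
\end{theorem}

\subsection{Descent on affine schemes}

We write $R\Gamma$ for Zariski hypercohomology and $\bW$ for big Witt vectors.

\begin{proposition}\label{prop:affine}
Let $R=\Gamma(Y,\cO_Y)$. The groups $H_n\Psi_m(\cE)(Y)$ are modules over $\bW_{m-1}(R)$, with $[f]$ acting by pull-back along $x\mapsto fx$. If $Y$ is affine, then $\Psi_m(\cE)(Y)\to R\Gamma(Y,\Psi_m(\cE))$ is a quasi-isomorphism.
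\end{proposition}

\begin{proof}
A monic polynomial $\chi\in R[T]$ defines a finite correspondence with branches $x\mapsto\lambda x$, where $\chi(\lambda)=0$. It acts on $\Psi_m$ because $|\lambda|\le1$. A product of polynomials acts by the sum, and composition corresponds to multiplying roots. The polynomial $T$ acts by zero, since the supports miss $x=0$. Suppose $\chi_0,\chi_1$ have degree $N$ and $\deg(\chi_0-\chi_1)\le N-m$. The roots of $(1-u)\chi_0+u\chi_1$ satisfy $|\lambda|^m\le\max(1,|u|)$, so $\chi_0$ and $\chi_1$ act in the same way on homology. Thus the action factors through
\[
\chi\longmapsto\tau^N\chi(1/\tau)\in(1+\tau R[\tau])/(1+\tau^mR[\tau])=\bW_{m-1}(R).
\]

Let $Y$ be affine and $f\in R$. Let $\cW'\subset\cW^n_m(Y)$ consist of the members lying over $Y_f$. By excision, sections with supports in $\cW'$ are the same on $Y$ and on $Y_f$. Pull-back by $[f]$ sends $\cW^n_m(Y)$ into $\cW'$. Every member of $\cW^n_m(Y_f)$ is sent into $\cW'$ by a power of $[f]$: if $g\in1+I_n[1/f]$ vanishes on it, then $g(f^Nx,t)\in1+fI_n$ for large $N$. As $[f]$ is invertible over $Y_f$, we get
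\[
H_*\Psi_m(\cE)(Y_f)=H_*\Psi_m(\cE)(Y)\bigl[[f]^{-1}\bigr].
\]
If the $f_a$ generate the unit ideal of $R$, the $[f_a]$ generate that of $\bW_{m-1}(R)$. So the augmented \v{C}ech complexes of the homology presheaves are exact for all principal covers. The associated sheaves therefore have the same sections, and no higher cohomology, on affine opens. We conclude by the hypercohomology spectral sequence.
\end{proof}

\section{The regulator}\label{sec:reg}

Here we compare the sheafification of $\Psi_m(E_i)$ with relative motivic cohomology.

\subsection{Simplices of growing radius}

\begin{definition}
Let $\{C_m\}$ be a tower of presheaves of complexes on the affine opens of a smooth scheme. It is \emph{negligible} if, for all $n$ and $m$, there is $m'\ge m$ such that $H_nC_{m'}\to H_nC_m$ is zero. It is \emph{locally negligible} if this holds after sheafification. A map of towers is a \emph{(local) pro-equivalence} if its cone is (locally) negligible.
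\end{definition}

Since the cohomological dimension is finite, a local pro-equivalence induces pro-isomorphisms on hypercohomology. The index $m'$ can be chosen uniformly for all open subsets.

Consider the cosimplicial schemes
\[
\Delta^q_m=\Spec k[x,s_0,\dots,s_q]/(s_0+\dots+s_q-x^m),
\]
with transition maps $\Delta_m^\bullet\to\Delta_{m+1}^\bullet$ given by $s\mapsto xs$. Where $x\ne0$, the functions $u_j=s_j/x^m$ identify $\Delta^q_m$ with $\bG_m\times\Delta^q$. For $Y=\Spec R$, let $A^q_m$ be the coordinate ring of $Y\times\Delta^q_m$. Let $A^{q,z}_m$ be its localization at $1+xA^q_m$ and $A^{q,h}_m$ its henselization along $(x)$. Set
\[
\Theta^z_m(\cE)(Y)=\cE(A_m^{\bullet,z}),\qquad\Theta^h_m(\cE)(Y)=\cE(A_m^{\bullet,h}),\qquad\Phi_m(\cE)=\fib\bigl(\cE\to\Theta^z_m(\cE)\bigr).
\]

\begin{lemma}\label{lem:simplicial}
Let $\cE=E_i^Z$ with $Z$ smooth projective. There is a natural chain of pro-equivalences between $\{\Psi_m(\cE)\}$ and $\{\Phi_m(\cE)\}$.
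\end{lemma}

\begin{proof}
For $u\in\Delta^q$ put $\|u\|=\max_j|u_j|\ge1$. Let $\Xi_m(n,q)$ be the sections of $\cE$ on $Y\times\bA^1\times\square^n\times\Delta^q$ with supports in the closed subsets having no test point with $\rho_m\|u\|<1$.

For fixed $q$, the linear contraction of $\Delta^q$ to a vertex, with parameter $t_0$, multiplies $\|u\|$ by at most $\max(1,|t_0|)$. Hence $\Psi_m=\Xi_m(\bullet,0)\to\Xi_m(\bullet,\bullet)$ is a quasi-isomorphism.

For fixed $n$, consider the simplicial homotopy $t\mapsto vt$, where $v$ runs over the partial sums of the $u_j$. It multiplies $\rho_m$ by at most $\|u\|^n$. So the transition map $\Xi_{(n+1)m}(n,\bullet)\to\Xi_m(n,\bullet)$ is homotopic to one factoring through restriction to $t=0$. For $n\ge1$, the nondegenerate part of $\Xi_m(n,\bullet)$ is therefore negligible. All terms vanish in negative degrees by (M1), so $\Xi_m(0,\bullet)\to\Xi_m(\bullet,\bullet)$ is a pro-equivalence.

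Finally, by homotopy invariance, $\Phi_m$ is the complex of sections on $Y\times\Delta_m^\bullet$ with supports disjoint from $x=0$. These supports are the closed subsets with no test point satisfying $|x|<1$ and $|x|^m\|u\|\le1$. Thus the transition map of $\Xi(0,\bullet)$ factors as $\Xi_{m+1}(0,\bullet)\to\Phi_m\to\Xi_m(0,\bullet)$, and the two towers are interleaved.
\end{proof}

Together with Proposition \ref{prop:affine}, this shows that for $\cE=E_i^Z$ the map
\begin{equation}\label{eq:affineTheta}
\Theta^z_m(\cE)(V)\to R\Gamma(V,\Theta^z_m(\cE))\qquad(V\text{ affine})
\end{equation}
is a pro-equivalence. The next result is proved in Appendix \ref{app:hensel}.

\begin{proposition}\label{prop:hensel}
If $\cE$ is compact $1$-effective, then $\Theta^z_m(\cE)\to\Theta^h_m(\cE)$ is a local pro-equivalence.
\end{proposition}

\subsection{Comparison with relative motivic cohomology}

We recall the following from \cite[\S\S1.1--1.3 and Theorem 1.1]{EM}.
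\begin{enumerate}[\upshape(E1)]
\item The motivic complex $\bZ(i)^\mot$ is a finitary Nisnevich sheaf on quasi-compact quasi-separated schemes of equal characteristic. It agrees with $\bZ(i)$ on smooth schemes, and rationally it computes the Adams eigenspaces of $K$-theory.
\item On local rings, the left Kan extension of $\bZ(i)$ from smooth algebras is $\tau^{\le i}\bZ(i)^\mot$.
\item For a nilpotent ideal $J\subset B$, the fiber of $\bZ(i)^\mot(B)\to\bZ(i)^\mot(B/J)$ agrees with the corresponding fiber for $L\Omega^{<i}_{-/\bQ}[-1]$ in characteristic zero, and for syntomic cohomology $\bZ_p(i)$ in characteristic $p$.
\end{enumerate}
The fiber in (E3) lies in cohomological degrees $\le i$. In characteristic $p$ this is \cite[Theorem 5.2]{AMMN}.

Write $\bZ(i)^\mot(Y\times\bA^1,mD)$ for the fiber of $\bZ(i)^\mot(Y\times\bA^1)\to\bZ(i)^\mot(mD)$. The augmentation $A_m^{\bullet,z}\to R[x]/x^m$, $s\mapsto0$, defines the \emph{regulator}
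\[
\Phi_m(E_i)(Y)\to\bZ(i)^\mot(Y\times\bA^1,mD)[2i].
\]

\begin{theorem}\label{thm:reg}
For $i\ge1$, the regulator is a local pro-equivalence.
\end{theorem}

\begin{proof}
Let $R$ be a local ring of $Y$. By Proposition \ref{prop:hensel}, we may use $A^{\bullet,h}_m$ in place of $A^{\bullet,z}_m$. Let $\tilde A^q_m$ be the henselization of $A^q_m$ along $(s_0,\dots,s_q)$. The transition maps factor as $A^{q,h}_{m+1}\to\tilde A^q_{m+1}\to A^{q,h}_m$, so we may also use $\tilde A^\bullet_m$.

As $s_0,\dots,s_q$ is a regular sequence, the $q$-th matching ring of the augmented simplicial ring $\tilde A^\bullet_m\to R[x]/x^m$ is $\tilde A^q_m/(s_0\cdots s_q)$. The map onto it is a henselian surjection. Hence $S(\tilde A^\bullet_m)\to S(R[x]/x^m)$ is a trivial Kan fibration for every smooth affine $S$. It follows that $\bZ(i)(\tilde A_m^\bullet)$ computes the left Kan extension at $R[x]/x^m$. By (E2) and (E3), this is $\bZ(i)^\mot(R[x]/x^m)$, because $\bZ(i)(R)$ lies in degrees $\le i$.
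\end{proof}

\section{Descent along projective varieties}\label{sec:descent}

The goal of this section is to show that, in weights above the dimension, sheafification does not change the groups of a projective variety. For $Y$ smooth and $Z$ smooth projective, define the graded pro abelian group
\[
\bH^i(Y;Z)=\{H_*R\Gamma(Y,\Psi_m(E_i^Z))\}_m.
\]
By \eqref{eq:proper}, this is the theory on $Y\times Z$ sheafified along $Y$ only. Sheafifying along one more factor gives maps
\[
\beta_Z\colon\bH^i(Y;Z\times Z')\to\bH^i(Y\times Z;Z').
\]

A class in $\CH^c(Y\times Z)$ gives a map $E_i^Z\to E_{i+c}^Z$ of complexes on smooth $Y$-schemes, and so acts on $\bH^*(Y;Z)$. A finite surjective map $\pi\colon Y'\to Y$ of smooth schemes has a transfer $\pi_*\colon\bH^i(Y';Z)\to\bH^i(Y;Z)$. Indeed, Proposition \ref{prop:affine} gives $R\Gamma(Y',\Psi_m)=R\Gamma(Y,\Psi_m(\pi^{-1}(-)))$, and $\Psi_m$ has transfers. These operations and pull-backs commute with the maps $\beta$.

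\subsection{The projective line}

\begin{proposition}\label{prop:P1}
If $i\ge\dim Z+2$, then $\beta_{\bP^1}\colon\bH^i(Y;\bP^1\times Z)\to\bH^i(Y\times\bP^1;Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $\cE=E_i^Z$. Both $\cE$ and $\cE^{\bP^1}$ are compact $1$-effective. By Lemma \ref{lem:simplicial} and Zariski descent for $\cE$, it suffices to prove the assertion with $\Theta^z$ in place of $\Psi$.

Let $U_0,U_\infty$ be the standard affine opens of $\bP^1$, and $U_{0\infty}$ their intersection. For a presheaf $G$, let $\check CG(Y)$ be the \v{C}ech complex of the cover $\{Y\times U_0,Y\times U_\infty\}$. Let $C_m(Y)$ be the \v{C}ech complex obtained by applying $\cE$ to the localizations of the rings $A_m^{\bullet,h}\otimes\cO(U)$ along $x=0$, for $U=U_0,U_\infty,U_{0\infty}$. We have maps of presheaves on the affine opens of $Y$:
\[
\Theta^z_m(\cE^{\bP^1})\xrightarrow{\ a\ }\check C\Theta^z_m(\cE)\xrightarrow{\ b\ }C_m\xrightarrow{\ c\ }\check C\Theta^h_m(\cE).
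\]

We claim that $\Theta^h_m(\cE^{\bP^1})\to C_m$ is a quasi-isomorphism. Put $A=A^{q,h}_m$ and let $t$ be the coordinate of $\bP^1$. For $g\in1+xA[t^{\pm1}]$ and $N$ large, $t^Ng$ is a section of $\cO(2N)$ on $\bP^1_A$ vanishing at $0$ and $\infty$. Modulo $x$, its zero scheme is supported on $\{0,\infty\}$. So the zero scheme is finite over $A$. Since $A$ is henselian along $x$, it splits as $W_0\sqcup W_\infty$, where $W_\epsilon$ contains $t=\epsilon$ and meets $x=0$ only there. Thus
\[
\bP^1_A=(\bP^1_A\setminus W_\infty)\cup(\bP^1_A\setminus W_0),
\]
and the intersection is $\Spec A[t^{\pm1},g^{-1}]$. As $g$ varies, these three open sets are cofinal among the neighborhoods of $x=0$ in $U_{0,A}$, $U_{\infty,A}$ and $U_{0\infty,A}$. The claim follows from the Mayer--Vietoris property of $\cE$.

Now take hypercohomology over $Y$. By the claim and Proposition \ref{prop:hensel} for $\cE^{\bP^1}$, the map $ba$ becomes a pro-isomorphism. The composite of $cb$ with the map to $R\Gamma(Y\times\bP^1,\Theta^h_m(\cE))$ equals
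\[
R\Gamma(Y,\check C\Theta^z_m(\cE))\to R\Gamma(Y\times\bP^1,\Theta^z_m(\cE))\to R\Gamma(Y\times\bP^1,\Theta^h_m(\cE)).
\]
These two arrows give pro-isomorphisms, by \eqref{eq:affineTheta} and by Proposition \ref{prop:hensel} for $\cE$. So $b$ is both a split epimorphism and a split monomorphism on pro-homology. Hence $b$ and $a$ give pro-isomorphisms. The composite of $a$ with the first arrow above is $\beta_{\bP^1}$.
\end{proof}

\subsection{Finite covers}

\begin{lemma}\label{lem:cover}
Let $Z$ be smooth, projective and connected of dimension $d$, and put $P=(\bP^1)^d$. There are finitely many smooth subschemes $Z_\alpha\subset Z\times P$ of dimension $d$, finite over both factors, whose degrees over $Z$ generate the unit ideal of $\bZ$.
\end{lemma}

\begin{proof}
Let $H$ be very ample on $Z$. Intersect general divisors of $d$ line bundles of the form $H^{a}\boxtimes\cO(b_1,\dots,b_d)$, with $a>d$ and all $b_l>d$. The result is smooth by Bertini's theorem.

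At each step, the components of the fibers of either projection form a family of dimension at most $d$. Containing a given component of positive dimension imposes more than $d$ conditions on the next divisor. So the general divisor lowers the maximal fiber dimension, and both projections end up finite.

The degree over $Z$ is the intersection number of the $d$ classes $\cO(b)$ on $P$. It is multilinear in these classes. The admissible vectors $b$ generate $\bZ^d$, and the basis vectors have intersection number $1$.
\end{proof}

\subsection{The diagonal}

\begin{theorem}\label{thm:descent}
Let $Z$ be smooth projective of dimension $d$, and $i>d$. Then $\beta_Z\colon\bH^i(\pt;Z)\to\bH^i(Z;\pt)$ is an isomorphism.
\end{theorem}

\begin{proof}
We may assume $Z$ connected. If the theorem holds for a cover $Z_\alpha$ as in Lemma \ref{lem:cover}, then pull-back and transfer show that the kernel and cokernel of $\beta_Z$ are killed by its degree. So we may assume that there is a finite map $\pi\colon Z\to P=(\bP^1)^d$.

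Let $Y$ be smooth and $Z'$ smooth projective with $\dim Z'<i$. Applying Proposition \ref{prop:P1} $d$ times shows that $\beta_P$ is invertible in the sequence
\[
\bH^{i+d}(Y\times Z;Z')\xrightarrow{\pi_*}\bH^{i+d}(Y\times P;Z')\xrightarrow{\beta_P^{-1}}\bH^{i+d}(Y;P\times Z')\to\bH^i(Y;Z'),
\]
whose last arrow is induced by the push-forward $E_{i+d}^P\to E_i$. Call the composite $\tau$. It has two properties.
\begin{enumerate}[\upshape(a)]
\item It commutes with $\beta_{Z'}$, since each of its factors does.
\item The map $\tau\beta_Z$ is induced by the push-forward $\mathrm{tr}\colon E_{i+d}^Z\to E_i$. Indeed, the transfer along $\pi$ takes the fundamental class $E_d\to M(P)$ to that of $Z$.
\end{enumerate}

Let $Z_1,Z_2$ be two copies of $Z$, with projections $p_1,p_2$ from $Z_1\times Z_2$, and let $\Delta$ be the class of the diagonal. We use $\tau$ and $\mathrm{tr}$ along $Z_1$. Define
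\[
\sigma\colon\bH^i(Z_1;\pt)\xrightarrow{p_1^*}\bH^i(Z_1;Z_2)\xrightarrow{\Delta\cdot}\bH^{i+d}(Z_1;Z_2)\xrightarrow{\tau}\bH^i(\pt;Z_2).
\]
By (b), $\sigma\beta_Z$ is induced by the endomorphism $\mathrm{tr}(\Delta\cdot p_1^*(-))$ of $E_i^Z$. This is the action of the diagonal correspondence, so $\sigma\beta_Z=\mathrm{id}$.

By (a), we have $\beta_Z\sigma=\tau(\Delta\cdot p_1^*(-))$, where now $\Delta\cdot p_1^*$ takes values in $\bH^{i+d}(Z_1\times Z_2;\pt)$. Let $\delta$ be the diagonal embedding. On smooth $Z_1\times Z_2$-schemes, multiplication by $\Delta$ factors as restriction followed by the Gysin map,
\[
E_i\to\delta_*E_i\to E_{i+d}.
\]
For $V\subset Z_1\times Z_2$ open, we have $\Psi_m(\delta_*E_i)(V)=\Psi_m(E_i)(\delta^{-1}V)$, because every member of $\cW^n_m(\delta^{-1}V)$ is a member of $\cW^n_m(V)$. So multiplication by $\Delta$ on $\bH^i(Z_1\times Z_2;\pt)$ factors through $\delta^*$. Consequently $\Delta\cdot p_1^*=\Delta\cdot p_2^*$.

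The map $\Delta\cdot p_2^*$ factors through $\beta_{Z_1}\colon\bH^{i+d}(Z_2;Z_1)\to\bH^{i+d}(Z_2\times Z_1;\pt)$. By (b), $\beta_Z\sigma$ is therefore multiplication by $\mathrm{tr}(\Delta)=1\in\CH^0(Z_2)$.
\end{proof}

\begin{theorem}\label{thm:pro}
Let $Z$ be smooth projective and $i>\dim Z$. The regulator induces isomorphisms
\[
\{\CH^i(Z|m,n)\}_m\simeq\{H^{2i-n}_\mot(Z\times\bA^1,mD;\bZ(i))\}_m.
\]
\end{theorem}

\begin{proof}
The left side is the degree $n$ part of $\bH^i(\pt;Z)$, by Theorem \ref{thm:cycle} and \eqref{eq:proper}. The right side is that of $\bH^i(Z;\pt)$, by Lemma \ref{lem:simplicial} and Theorem \ref{thm:reg}. Apply Theorem \ref{thm:descent}.
\end{proof}

\section{Hodge cohomology and applications}\label{sec:app}

\subsection{Fixed modulus}

In this subsection $k$ has characteristic zero. Let $S$ be pull-back along $x\mapsto2x$. For a $\bZ[S]$-module $H$ and $w\ge1$, put
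\[
H^{(w)}=H\otimes_{\bZ[S]}\bQ[S]_{(S-2^w)}.
\]
This is an exact functor. By Proposition \ref{prop:affine}, $H=H_n\Psi_m(\cE)(Y)$ is a module over $\bW_{m-1}(\bQ)=\bQ^{m-1}$, in which $S=(2,2^2,\dots,2^{m-1})$. Hence $H=\bigoplus_{w=1}^{m-1}H^{(w)}$.

\begin{proposition}\label{prop:weights}
For $w<m\le M$, the transition map
\[
H_n\Psi_M(\cE)(Y)^{(w)}\to H_n\Psi_m(\cE)(Y)^{(w)}
\]
is bijective.
\end{proposition}

\begin{proof}
Let $G_M(p,q)$ be the sections of $\cE$ on $Y\times\bA^1\times\square^p\times\square^q$ with supports in the closed subsets having no test point $(y,x,t,v)$ with
\[
\rho:=|x|\prod_j\max(1,|t_j|)^{1/m}\prod_l\max(1,|v_l|)^{1/M}<1.
\]
Use the homotopies $v_l\mapsto uv_l$, with $u$ a new coordinate of the first cube. They show that $\Psi_m=G_M(\bullet,0)\to G_M(\bullet,\bullet)$ is a quasi-isomorphism. In particular, so is $G_M(\bullet,\bullet)\to G_m(\bullet,\bullet)$. It therefore suffices to prove, for every $M\ge m$, that $\Psi_M=G_M(0,\bullet)\to G_M(\bullet,\bullet)$ is an isomorphism on $H_*^{(w)}$.

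Fix $p\ge1$, and consider the commuting maps
\[
A_\lambda\colon(x,t_p)\mapsto(\lambda x,\lambda^{-m}t_p)\quad(\lambda\ne0),\qquad B_\mu\colon t_p\mapsto\mu t_p.
\]
They multiply $\rho$ by at most $\max(1,|\lambda|)$ and $\max(1,|\mu|)$, respectively. Suppose that a zero-cycle $\sum c_j[\mu_j]$ satisfies $\sum c_j\mu_j^b=0$ for $0\le b<M$. By Newton's identities, it is the divisor of a quotient of monic polynomials of equal degree with the same $M$ leading coefficients. The homotopy in the proof of Proposition \ref{prop:affine} then shows that $\sum c_jB_{\mu_j}=0$ on $H_*G_M(p,\bullet)$. The same holds for $A$ if moreover $\prod\mu_j^{c_j}=1$. In that case the two polynomials have the same constant term, so the homotopy stays in $\bG_m$. Therefore
\[
(A_2-1)^2\prod_{a=1}^{M-1}(A_2-2^a)=0,\qquad\prod_{b=1}^{M-1}(B_2-2^b)=\prod_{b=1}^{M-1}(1-2^b)\cdot B_0 .
\]
On the kernel of $B_0$, the operator $S=A_2B_2^m$ is thus annihilated by a polynomial whose roots have the form $2^{a+mb}$, with $a\ge0$ and $b\ge1$. None of these equals $2^w$. This kernel contains the homology of the nondegenerate part in the first cube, so the terms with $p\ge1$ contribute nothing to $H_*^{(w)}$.
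\end{proof}

By (E3), $\bZ(i)^\mot(Y\times\bA^1,mD)$ is the part of positive degree in $x$ of
\[
R\Gamma\bigl(Y,L\Omega^{<i}_{(\cO_Y[x]/x^m)/\bQ}\bigr)[-2].
\]
In degree $w<m$ we may replace $\cO_Y[x]/x^m$ by $\cO_Y[x]$. The degree $w$ part of the de Rham complex of $\cO_Y[x]$ is acyclic for $w>0$. So its truncation $\Omega^{<i}$ has a single cohomology sheaf, namely $x^w\Omega^{i-1}_{Y/\bQ}$ in degree $i-1$. This gives
\begin{equation}\label{eq:hodge}
H^{2i-n}_\mot(Y\times\bA^1,mD;\bZ(i))^{(w)}\simeq x^w\cdot H^{i-1-n}(Y,\Omega^{i-1}_{Y/\bQ})\qquad(1\le w<m).
\end{equation}

\begin{theorem}\label{thm:hodge}
Let $k$ have characteristic zero, let $Z$ be smooth projective, and let $i>\dim Z$. Then
\[
\CH^i(Z|m,n)\simeq\bigoplus_{w=1}^{m-1}x^w\cdot H^{i-1-n}(Z,\Omega^{i-1}_{Z/\bQ}),
\]
compatibly with the automorphisms $x\mapsto ax$ for $a\in k^\times$.
\end{theorem}

\begin{proof}
The isomorphism of Theorem \ref{thm:pro} commutes with these automorphisms. Apply $(-)^{(w)}$ to it. Both towers are then constant for $m>w$, by Proposition \ref{prop:weights} and \eqref{eq:hodge}.
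\end{proof}

\subsection{Arbitrary weights}

Let $k$ again be infinite and perfect. For $N\in\DM(k)$, define
\[
\sT_m(N)=\Psi_m(N\otimes E_1)(\Spec k).
\]
This functor is exact. It commutes with direct sums because motives of smooth schemes are compact.

\begin{theorem}\label{thm:all}
Let $Y$ be smooth projective and $j\ge0$.
\begin{enumerate}[\upshape(i)]
\item $z^{j+1}(Y\times\bA^1|mD,\bullet)\simeq\sT_m(E_j^Y)$.
\item In characteristic zero, $H_n\sT_m(M(Z))\simeq H^{d-n}(Z,\Omega^d_{Z/\bQ})^{\oplus(m-1)}$ for $Z$ smooth projective of dimension $d$.
\item In characteristic zero, there are families $\{Z_\alpha\}_{\alpha\in J_a}$, $a\ge0$, of smooth projective varieties and a first quadrant spectral sequence
\[
E^1_{a,b}=\bigoplus_{\alpha\in J_a}H^{d_\alpha-b}(Z_\alpha,\Omega^{d_\alpha}_{Z_\alpha/\bQ})^{\oplus(m-1)}\Longrightarrow\CH^{j+1}(Y|m,a+b),
\]
where $d_\alpha=\dim Z_\alpha$. The families do not depend on $m$.
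\end{enumerate}
\end{theorem}

\begin{proof}
By cancellation \cite{Vo4}, we have $\uHom(E_1,E_{j+1}^Y)=E_j^Y$, and the cone $\mathcal{C}$ of the counit $E_j^Y\otimes E_1\to E_{j+1}^Y$ satisfies $\uHom(E_1,\mathcal{C})=0$. Stratifying and using Gysin triangles, we get $\mathcal{C}_W(V)=0$ whenever $W$ is nowhere dense. Hence $\Psi_m(\mathcal{C})=0$. Now (i) follows from Theorem \ref{thm:cycle} and \eqref{eq:proper}.

Part (ii) follows from (i) and Theorem \ref{thm:hodge}, since $M(Z)=E_d^Z$.

In characteristic zero, the motives $M(Z)$ of smooth projective varieties are compact generators of $\DM(k)$. By (M1) and (M2), $\Hom(M(Z),N[a])=0$ for $a>0$ when $N$ is $E_j^Y$ or the motive of a smooth projective variety. Attaching cells as in \cite{Bo}, we write $E_j^Y$ as the colimit of a sequence $0=N_{-1}\to N_0\to N_1\to\cdots$ with $N_a/N_{a-1}=\bigoplus_{\alpha\in J_a}M(Z_\alpha)[a]$. Applying $\sT_m$ gives (iii).
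\end{proof}

\subsection{Cycles modulo algebraic equivalence}

\begin{theorem}\label{thm:alg}
Let $Y$ be smooth projective over $k=\overline{\bQ}$. The external product induces an isomorphism
\[
A^j(Y)\otimes_\bZ\CH^1(\pt|m,0)\xrightarrow{\ \sim\ }\CH^{j+1}(Y|m,0),
\]
and $\CH^1(\pt|m,0)\simeq k^{\oplus(m-1)}$.
\end{theorem}

\begin{proof}
The last assertion is classical, and is also the case $Z=\pt$ of Theorem \ref{thm:hodge}. A subvariety of $Y\times\bA^1$ missing $D$ has the form $\gamma\times\{a\}$. So the external product from $Z^j(Y)\otimes\CH^1(\pt|m,0)$ is surjective.

We first show that $\gamma\times\{a\}\mapsto[\gamma]\otimes[a]$ defines a map from $\CH^{j+1}(Y|m,0)$ to $A^j(Y)\otimes\CH^1(\pt|m,0)$. Let $V\subset Y\times\bA^1\times\square^1$ be an irreducible cycle with modulus. Its image $F\subset\bA^1\times\square^1$ satisfies the modulus condition and lies in no face. If $F$ is a point, then $\partial V=0$. Otherwise $F$ is a curve, and $V$ gives a flat family of cycles $V_p$ over its normalization. If $\partial F=\sum n_p[x(p)]$, then $\partial V=\sum n_pV_p\times\{x(p)\}$. The $V_p$ are algebraically equivalent, so $\partial V$ maps to $[V_p]\otimes\partial F=0$.

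It remains to show that $(\Gamma_c-\Gamma_{c'})\times\{a\}$ vanishes in $\CH^{j+1}(Y|m,0)$, for a cycle $\Gamma$ on $C\times Y$ flat over a smooth connected projective curve $C$. The rule $c\times\{a\}\mapsto\Gamma_c\times\{a\}$ defines a map $\CH^2(C|m,0)\to\CH^{j+1}(Y|m,0)$: given a curve with modulus in $C\times\bA^1\times\square^1$, pull $\Gamma$ back to it and push forward. So it suffices to show that the surjection
\[
\CH^2(C|m,0)\to\CH^1(\pt|m,0)
\]
is injective. Since $\Omega^1_{k/\bQ}=0$, Theorem \ref{thm:hodge} identifies its $w$-th component with an additive surjection $H^1(C,\Omega^1_{C/k})\to k$. This map commutes with multiplication by $a^w$ for all $a\in k^\times$. It is thus a linear surjection between one-dimensional spaces.
\end{proof}

\begin{corollary}\label{cor:fail}
Let $k=\overline{\bQ}$ and $m\ge2$.
\begin{enumerate}[\upshape(i)]
\item There is a smooth projective threefold $Y$ for which $\CH^3(Y|m,0)$ is infinite-dimensional over $k$.
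\item Let $Y$ be a smooth projective surface whose Picard number $r$ is less than $h^{1,1}(Y)$, for example a product of two non-isogenous elliptic curves. There is no convergent spectral sequence, compatible with the automorphisms $x\mapsto ax$, with terms $\CH^i(Y|m,n)$ in total degree $n$ and abutment $K_n(Y\times\bA^1,mD)$. The same is true for the pro-systems in $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Schoen \cite{Sc} constructed a threefold over $\overline{\bQ}$ whose Griffiths group has infinite rank. This gives (i).

For (ii), apply $(-)^{(1)}$ in total degree zero. The results are independent of $m\ge2$, and the automorphisms $x\mapsto ax$ make them $k$-vector spaces. The cycle groups have total dimension $r+2$, by Theorem \ref{thm:alg}. By (E1) and \eqref{eq:hodge}, the group $K_0(Y\times\bA^1,mD)^{(1)}$ is $\bigoplus_jH^j(Y,\Omega^j_{Y/k})$. This has dimension $h^{1,1}(Y)+2$, so it cannot be built from subquotients of the cycle groups.
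\end{proof}

The same example shows that the condition $i>\dim Z$ in Theorem \ref{introA} cannot be weakened to $i\ge\dim Z$.

\appendix

\section{A lemma on henselization}\label{app:hensel}

In this appendix we prove Proposition \ref{prop:hensel}. The property asserted there passes to shifts, cones and direct summands, so we begin by choosing generators.

\subsection{Reduction to correspondences}

The compact $1$-effective motives are generated by the reduced motives of dense open subsets $\Omega$ of affine spaces. To see this, we show by induction on $e=\dim S$ that $M(S)(c)$ lies in the thick subcategory they generate, for all $c\ge1$. A dense open $S^\circ\subset S$ embeds as a locally closed subscheme of $\bA^{e+c}$. So $M(S^\circ)(c)[2c]$ is the cone of $M(\Omega_2)\to M(\Omega_1)$ for two dense opens $\Omega_2\subset\Omega_1$. The cone of $M(S^\circ)\to M(S)$ is built from twisted motives of smaller dimension.

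After a translation, $0\in\Omega$. Put $F=\bZ_{\mathrm{tr}}(\Omega)/\bZ_{\mathrm{tr}}(\{0\})$, and let $\cE$ be the motive defined by the Suslin complex $C_*F$. Let $R$ be a local ring of a smooth scheme. By Nisnevich excision, inverting $x$ does not change the cone of $\cE(A^{\bullet,z}_m)\to\cE(A^{\bullet,h}_m)$.

Let $*$ be $z$ or $h$. The functions $s_j/x^m$ define a cosimplicial map $\Spec A^{\bullet,*}_m[1/x]\to\Delta^\bullet$. The usual simplicial homotopy therefore shows that
\[
F(A_m^{\bullet,*}[1/x])\to C_*F(A_m^{\bullet,*}[1/x])
\]
is a quasi-isomorphism.

The homology presheaves $H$ of the cone of $C_*F\to\cE$ are homotopy invariant, have transfers, and have zero sheafification. Let $L$ be a local ring of a smooth scheme in which $x$ is a regular parameter. By Voevodsky \cite[\S4, in particular Theorem 4.14]{Vo1}, we have $H(L)=0$ and $H(L[1/x])/H(L)\simeq H_{-1}(L/x)=0$. So $H(L[1/x])=0$.

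The transition map $A^{\bullet,*}_{m+1}\to A^{\bullet,*}_m$ factors through the localization of its source at the prime ideals $(\mathfrak m_R,x,s)$. These localizations are filtered colimits of such rings $L$. Hence the cone of $F(A_m^{\bullet,*}[1/x])\to\cE(A_m^{\bullet,*}[1/x])$ has transition maps which are zero on homology. Proposition \ref{prop:hensel} is thus reduced to the following.

\begin{lemma}\label{lem:approx}
For every $m$, the map $F(A_m^{\bullet,z}[1/x])\to F(A_m^{\bullet,h}[1/x])$ is a quasi-isomorphism.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:approx}}

We drop the index $m$ and use normalized complexes. A valued point of a scheme over $A^q$ is called \emph{small} if the elements of $A^q$ have absolute value at most $1$ there and $|x|<1$. On a scheme finite over $A^q[1/x]$, a closed subset without small points disappears after inverting $1+xA^q$.

We shall also use correspondences over $\Delta^q_m\times_{\bA^1}\Delta^1_m$. We write $u=s/x^m$ for the parameter of the second factor, so that $|u|\le|x|^{-m}$ at small points. If the faces of such a correspondence in the first factor vanish, the prism decomposition shows that its two ends are homologous.

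\emph{Approximation.} Let $\xi\in F(A^{q,h}[1/x])$. It is defined over $A'[1/x]$ for an \'etale $A^q$-algebra $A'$ with $A'/x=A^q/x$. We choose $A'$ so that any given identities for the faces of $\xi$ already hold over $A'$. Write $\xi=\sum n_S[S]$, where each $S$ is finite over $A'[1/x]$ and comes with a map $h\colon S\to\Omega$.

Let $\bar A$ be the integral closure of $A^q$ in $A'$, and $\bar S$ the normalization of $\bar A[1/x]$ in $k(S)$. Put $C=\Spec\bar A\setminus\Spec A'$. The locus $x=0$ in $\Spec\bar A$ is a disjoint union $D'\sqcup D''$, where $D'=\Spec A'/x$.

Let $\tau_a$ be equations of the complement of $\Omega$. On $S$ there is an identity $\sum c_a\tau_a(h)=1$. At small points centered on $D'$, the functions $h$ and $c_a$ are bounded by a power of $|x|^{-1}$. Moreover every vector of norm less than $1$ lies in $\Omega$. Hence there is $c$ such that, at these points,
\begin{equation}\label{eq:estimate}
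\lambda h\in\Omega\quad\text{whenever}\quad|\lambda-1|\le|x|^c\ \text{ or }\ |\lambda|\le|x|^c .
\end{equation}

Choose $e_1\in\bar A$ invertible along $D'$ and vanishing to high order on $C$. Then each $e_1h$ is regular on $\bar S$ and zero over $C$. Given $M$, the Chinese remainder theorem provides a multiple $e$ of $e_1$ such that
\begin{itemize}
\item $e\equiv1\bmod x^M$ near $D'$;
\item $|e|\le|x|^M$ and $\|eh\|\le|x|^M$ at small points centered on $D''$.
\end{itemize}
For large $M$, the map $eh$ sends all small points of $\bar S$ into $\Omega$. Pushing the $\bar S$ forward to $\Spec A^{q}[1/x]\times\bA^N$ by the projection and $eh$, we obtain
\[
\sR\xi\in F(A^{q,z}[1/x]).
\]
This operation commutes with faces, if on each face we use the restriction of $e$. Indeed, finite push-forward commutes with intersection with the principal divisor $s_j=0$. The components of that divisor lying over $C$ map to $0\in\Omega$, so they vanish in $F$.

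\emph{Surjectivity.} Suppose all faces of $\xi$ vanish. The map $A'\to A^{q,h}$ splits off a factor of $\bar A\otimes_{A^q}A^{q,h}$; let $\epsilon$ be its idempotent. Replace $eh$ in the construction by
\[
\bigl(\epsilon+u(e-\epsilon)\bigr)h .
\]
For large $M$, this lies in $\Omega$ at small points, by \eqref{eq:estimate}. The resulting correspondence has vanishing faces in the first factor, and its ends are $\xi$ and $\sR\xi$. So $\xi$ is homologous to $\sR\xi$.

\emph{Injectivity.} Let $\eta\in F(A^{q-1,z}[1/x])$ be a normalized cycle. Suppose that $\eta=d_0\xi$, where the other faces of $\xi\in F(A^{q,h}[1/x])$ vanish. Then $\sR\eta=d_0\sR\xi$ is a boundary in $F(A^{\bullet,z}[1/x])$. It remains to show that $\sR\eta$ is homologous to $\eta$ in this complex.

Let $\chi\in A^{q-1}[T]$ be the characteristic polynomial of $e$ on the generic fiber of $A'/s_0$ over $A^{q-1}$. Its degree $r$ does not depend on $M$. Then $\sR\eta$ is obtained from $\eta$ by multiplying the coordinates in $\bA^N$ by the roots of $\chi$. Consider the $x$-adic valuation of $A^{q-1}$. Exactly one of its extensions to this generic fiber is centered on $D'$, and that one has degree one. The others are centered on $D''$. Hence
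\[
\chi\equiv(T-1)T^{r-1}\mod x^M .
\]
At small points, each root $\lambda$ of $(1-u)(T-1)T^{r-1}+u\chi$ therefore satisfies
\[
|\lambda-1|\le|x|^{M-m}\quad\text{or}\quad|\lambda|^{r-1}\le|x|^{M-m}.
\]
For large $M$, the estimate \eqref{eq:estimate} for $\eta$ shows that multiplication by these roots keeps $\eta$ inside $\Omega$. This gives a correspondence over the Zariski localization, with vanishing faces in the first factor and with ends $\eta$ and $\sR\eta$. \qed

\section{Moving algebraic cycles}\label{app:moving}

In this appendix we prove Theorem \ref{thm:cycle}. Fix $i\ge1$ and write $E=E_i$. A closed subset of $V\times\Delta^r$ or $V\times\square^n$ is called \emph{good} if it meets every face in codimension at least $i$. A superscript ``good'' selects the good members of a family of supports.

\subsection{Two known results}

Let $V$ be smooth, and let $z^i(V,\bullet)$ be Bloch's simplicial complex.
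\begin{enumerate}[\upshape(L1)]
\item For $W\subset V$ closed, the cycle class map $z^i_W(V,\bullet)\to E_W(V\times\Delta^\bullet)\simeq E_W(V)$ is a quasi-isomorphism \cite[\S3 and \S7]{Le2}.
\item Let $U\subset V$ be open. Call a cycle in $z^i(U,r)$ \emph{extendable} if its closure in $V\times\Delta^r$ is good. Suppose all faces of $c\in z^i(U,r)$ are extendable. Then there is $b\in z^i(U,r+1)$ such that $c-\partial b$ is extendable. Moreover, $b$ can be taken to be an integral combination of pull-backs of $c$ and its faces along maps $\mathrm{id}_U\times\psi$, with $\psi$ a morphism between algebraic simplices.
\end{enumerate}
Statement (L2) is Levine's form of Bloch's moving by blow-ups \cite[Theorem 1.9]{Le1}; see also the proof of the localization theorem in \cite[\S3.2]{Le2}. Pull-backs of this form preserve the property of missing a fixed closed subset of $U$. So, in the complex of cycles missing such a subset, the extendable cycles form a quasi-isomorphic subcomplex.

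\subsection{A functorial cycle complex with supports}

Fix a smooth scheme $X$. Consider pairs $(V,W)$, where $V=X\times\bA^N$ for some $N$ and $W\subset V$ is closed. A morphism $(V,W)\to(V',W')$ is an $X$-morphism $h$ with $h^{-1}(W')\subset W$. Let $\cG$ be the full subcategory of pairs with $W$ of codimension at least $i$.

Let $\Gamma$ be the derived left Kan extension from $\cG$ of the contravariant functor $(V,W)\mapsto E_W(V)$, computed by the bar construction. For a family of supports $\cS$ in $V$, we have
\[
\Gamma(\cS)=E\otimes^L_\cG\bZ[\phi_\cS],\qquad\phi_\cS(V',T)=\{h\colon V\to V'\mid h^{-1}(T)\in\cS\}.
\]
There is a natural map $\Gamma(\cS)\to E_\cS(V)$. It is a quasi-isomorphism if all members of $\cS$ have codimension at least $i$. In that case, by (M1), $\Gamma(\cS)$ is the group of codimension $i$ cycles with supports in $\cS$.

\begin{lemma}\label{lem:Gamma}
For every pair $(V,W)$, the map $\Gamma(W\times\Delta^\bullet)\to E_W(V\times\Delta^\bullet)$ is a quasi-isomorphism.
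\end{lemma}

\begin{proof}
Let $y_1,\dots,y_i$ be the coordinates of $\bA^i$. Let $\cS_r$ be the family of closed subsets of $V\times\bA^i\times\Delta^r$ whose intersection with $y=0$ lies over $W$. The simplicial homotopy contracting $y$ to $0$ preserves these families. So restriction to $y=0$ gives a quasi-isomorphism $\Gamma(\cS_\bullet)\to\Gamma(W\times\Delta^\bullet)$.

Next, $\Gamma(\cS^\good_\bullet)\to\Gamma(\cS_\bullet)$ is a quasi-isomorphism. It suffices to check this for $\bZ[\phi]$ at each object $(X\times\bA^N,T)$ of $\cG$. Given finitely many maps $h\in\phi_{\cS_\bullet}$, choose general vectors $a_1,\dots,a_i\in k^N$ and consider
\[
h_u=h+u\sum_ly_la_l .
\]
This homotopy is constant on $y=0$, so it stays in $\phi_{\cS_\bullet}$. Triangulate it by prisms. On the part of a face where $uy\ne0$, the total map, including the parameters $a_l$, is smooth to $X\times\bA^N$. So the preimage of $T$ has codimension at least $i$ there, for general $a_l$. Where $uy=0$, the map agrees with $h$. Thus the homotopy is good if $h$ is. Its end $h_1$ is always good, because $y=0$ has codimension $i$. Hence the quotient complex $\bZ[\phi_{\cS_\bullet}]/\bZ[\phi_{\cS_\bullet^\good}]$ is acyclic.

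We have shown that $\Gamma(W\times\Delta^\bullet)$ is quasi-isomorphic to the complex $\mathcal{Z}$ of cycles with supports in $\cS_\bullet^\good$. Put $U=V\setminus W$, and let $\mathcal{N}\subset z^i(U\times\bA^i,\bullet)$ consist of the cycles missing $y=0$. Apply the same result with $X=V=U$ and $W=\emptyset$. It gives $\mathcal{N}\simeq\Gamma(\emptyset)\simeq0$.

The quotient $\mathcal{Z}/z^i_{W\times\bA^i}(V\times\bA^i,\bullet)$ is the subcomplex of extendable cycles in $\mathcal{N}$. By (L2) it is acyclic. So $z^i_{W\times\bA^i}(V\times\bA^i,\bullet)\to\Gamma(W\times\Delta^\bullet)$ is a quasi-isomorphism. Its composite with the map of the lemma is the cycle class map followed by restriction to $y=0$. We conclude by (L1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:cycle}}

Take $X=Y\times\bA^1$ and write $\cW^n=\cW^n_m(Y)$. By Lemma \ref{lem:val}(i), the cycle class map is the composite
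\[
z^i(X|mD,\bullet)\simeq\Gamma(\cW^{\bullet,\good})\to\Gamma(\cW^\bullet)\to\Gamma(\cW^\bullet\times\Delta^\bullet)\to E_{\cW^\bullet\times\Delta^\bullet}\simeq\Psi_m(E)(Y).
\]
The last arrow is a quasi-isomorphism by Lemma \ref{lem:Gamma}. The middle one is a quasi-isomorphism because each $\Delta^r$ can be contracted linearly with a new cube coordinate as parameter, and $\square^1\times\cW^n\subset\cW^{n+1}$.

For the first arrow, fix $(X\times\bA^N,T)\in\cG$ and finitely many maps $h\in\phi_{\cW^\bullet}$. We use the cubical homotopy
\[
h_u=h+ux^Ma,
\]
with $M$ large and $a\in k^N$ general. To check the modulus condition, cover $Y$ by finitely many affine opens $\Spec R$, and let $\tau_l$ be equations of $T$ there. By Lemma \ref{lem:val}(ii) and the Nullstellensatz, there are $c_l\in R[x,t]$ with $g=\sum c_l\tau_l(h)\in1+I_n$. Then
\[
\sum_lc_l\tau_l(h_u)=g+\sum_{j\ge1}(ux^M)^jb_j,
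\]
where the $b_j\in R[x,t]$ have degrees in $t$ bounded independently of $M$ and $a$. For large $M$, this element lies in $1+I_{n+1}$. So $h_u^{-1}(T)\in\cW^{n+1}$.

As in the proof of Lemma \ref{lem:Gamma}, for general $a$ the preimage of $T$ is good where $ux\ne0$, and agrees with that under $h$ elsewhere. It has no point with $x=0$. Hence $h_1$ is good, and the homotopy is good whenever $h$ is. The homotopy commutes with faces and degeneracies, so $\bZ[\phi_{\cW^{\bullet,\good}}]\to\bZ[\phi_{\cW^\bullet}]$ is a quasi-isomorphism. This completes the proof. \qed

\begin{thebibliography}{AMMN}

\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[BKS]{BKS} F. Binda, A. Krishna and S. Saito, \emph{Bloch's formula for $0$-cycles with modulus and higher-dimensional class field theory}, J. Algebraic Geom. 32 (2023).

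\bibitem[BS]{BS} F. Binda and S. Saito, \emph{Relative cycles with moduli and regulator maps}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[BE]{BE} S. Bloch and H. Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. Kato (2003).

\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[EM]{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[GK]{GK} R. Gupta and A. Krishna, \emph{Ramified class field theory and duality over finite fields}, arXiv:2104.03029.

\bibitem[Hu]{Hu} A. Huber, \emph{Slice filtration on motives and the Hodge conjecture}, with an appendix by J. Ayoub, Math. Nachr. 281 (2008).

\bibitem[IK]{IK} R. Iwasa and W. Kai, \emph{Chern classes with modulus}, Nagoya Math. J. 236 (2019).

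\bibitem[Kai]{Kai} W. Kai, \emph{A moving lemma for algebraic cycles with modulus and contravariance}, Int. Math. Res. Not. (2021).

\bibitem[KST]{KST} M. Kerz, S. Saito and G. Tamme, \emph{$K$-theory of non-archimedean rings I}, Doc. Math. 24 (2019).

\bibitem[KL]{KL} A. Krishna and M. Levine, \emph{Additive higher Chow groups of schemes}, J. Reine Angew. Math. 619 (2008).

\bibitem[KP1]{KP1} A. Krishna and J. Park, \emph{On additive higher Chow groups of affine schemes}, Doc. Math. 21 (2016).

\bibitem[KP2]{KP2} A. Krishna and J. Park, \emph{De Rham--Witt sheaves via algebraic cycles}, Compos. Math. 157 (2021).

\bibitem[Le1]{Le1} M. Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. 10 (2001).

\bibitem[Le2]{Le2} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem[Pa]{Pa} J. Park, \emph{Regulators on additive higher Chow groups}, Amer. J. Math. 131 (2009).

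\bibitem[Re]{Re} F. Ren, \emph{Additive cycle complex and coherent duality}, arXiv:2406.01212.

\bibitem[Ru]{Ru} K. R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. 16 (2007).

\bibitem[Sc]{Sc} C. Schoen, \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. 53 (1986).

\bibitem[Vo1]{Vo1} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143 (2000).

\bibitem[Vo2]{Vo2} V. Voevodsky, \emph{Triangulated categories of motives over a field}, ibid.

\bibitem[Vo3]{Vo3} V. Voevodsky, \emph{Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic}, Int. Math. Res. Not. (2002).

\bibitem[Vo4]{Vo4} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010).

\end{thebibliography}

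\end{document}
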